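# A One-Pass Proof of Optimal-Time Queries on BWT-runs Compressed Indexes

Claude

*Autonomous unpublished manuscript*

## Abstract

Consider a string of length $n$ over an alphabet of size $\sigma$ whose Burrows–Wheeler transform has $r$ runs. Nishimoto and Tabei showed that $O(r)$ words suffice to count the occurrences of a length-$m$ pattern in $O(m\log\log_w\sigma)$ time, where $w$ is the word size, and to locate each occurrence in constant additional time. Their proof and its later refinements split intervals repeatedly, and each split can force another. We replace this process with a formula. A position that reaches a run boundary in $d$ steps gets weight $2^{-d}$, and we cut wherever the running sum of the weights reaches a new integer. One step at most doubles a weight, so the resulting intervals are already balanced. Together with a two-case backward search, this proves the full theorem, including its construction bounds.

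## 1 Introduction

A string index answers *count* queries (how often does a pattern occur?) and *locate* queries (where does it occur?). The FM-index [9] answers them by backward search on the Burrows–Wheeler transform (BWT). On repetitive strings the BWT has a small number $r$ of runs, and the r-index of Gagie, Navarro and Prezza [11] supports both queries in $O(r)$ words. It pays for a predecessor search whenever it evaluates either of two permutations, $\mathsf{LF}$ and $\phi^{-1}$.

Nishimoto and Tabei [12] removed that cost. Their index takes $O(r)$ words, counts in $O(m\log\log_w\sigma)$ time, and locates $occ$ occurrences in $O(m\log\log_w\sigma+occ)$ time. It is built from the run-length BWT in $O(n+r\log r)$ time and $O(r)$ words. The central difficulty is *balancing*: the domain of a permutation must be cut into $O(r)$ intervals, each mapped by a translation, so that the image of each interval meets only $O(1)$ intervals.

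All earlier solutions that we know of find an image containing too many cuts and split it. The new cut may overload another image, so they need an argument that the process stops early and a dynamic structure that tracks it. Nishimoto and Tabei use three balanced search trees. Brown, Gagie and Rossi [4] give the shortest version of the stopping argument that we know, as an existence proof. Bertram, Fischer and Nalbach [2] scan from left to right and recursively repair earlier intervals. Brown, Sanaullah, Zhang and Langmead [6] reach linear time by balancing the permutation and its inverse together. Length capping [5] avoids repairs, but gives constant query time only on average.

We prove the theorem of [12] with two simplifications.

- **Balancing.** The cuts are given explicitly. Their number is bounded by a geometric series, and balance follows from one inequality. They are output in a single pass that never returns to an earlier interval.
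- **Backward search.** Both ends of the search interval follow the same rule, which is either one evaluation of $\mathsf{LF}$ or one rank query into a table. The rule also maintains the suffix array value needed for locating. It uses no select queries and no test for an empty interval.

**Table 1.** Ways to choose the intervals.

| Method | Choice of cuts | Dynamic structures | Construction | Time per step |
|---|---|---|---|---|
| [12, 4, 2] | split and repair | search trees | $O(r\log r)$ | $O(1)$ |
| [6] | split and repair, in both directions | cross-linked lists | $O(r)$, given sorted images | $O(1)$ |
| [5] | bounded length | none | $O(r)$, given the unbalanced structure | $O(1)$ on average |
| This paper | unit weight | none | $O(n)$ | $O(1)$ |

Our pass is slower than that of [6], but it fits within the $O(n)$ term already present in the theorem. The move query and the construction of suffix array samples are taken from [12]. Geometric thinning is the idea behind fractional cascading [7], and our minimum weight acts like the length cap of [5]. We have not found the weighting argument in earlier work on these indexes.

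Section 2 collects standard facts, and Section 3 contains the new balancing argument. Section 4 treats backward search, and Section 5 proves the theorem. Section 6 recovers the remaining queries of [12].

## 2 Preliminaries

Let $T[1..n]$, $n\ge2$, be a string over $\Sigma=[1,\sigma]$ with $\sigma=n^{O(1)}$. Its last character is an end marker $\#$, which is the smallest character and occurs nowhere else. For a pattern $P[1..m]$, let $\mathit{Occ}(P)$ be its set of starting positions in $T$, and let $occ=|\mathit{Occ}(P)|$. Pairs are compared lexicographically.

We use a word RAM with $w=\Theta(\log n)$, and read $\log\log_w\sigma$ as at least $1$. All bounds are deterministic and worst-case.

For $2\le r\le n$, let $h$ be the least positive integer with $r2^h\ge n$. Then $r2^h\le2n$, and hence
$$n/2^h\le r \qquad\text{and}\qquad rh^3=O(n).$$

**Lemma 1.** The following hold with $O(r)$ words of space.

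(i) We can sort $O(r)$ integers of $O(\log n)$ bits in $O(n)$ time.

(ii) After $O(r)$ preprocessing time, a sorted set of $O(r)$ elements of $[1,n]$ supports predecessor and successor searches in $O(h)$ time.

*Proof.* (i) Since $n\le r^{h+1}$, radix sort in base $r$ makes $O(h)$ passes of $O(r)$ time each. (ii) Store the rank of every multiple of $2^h$. This leaves a binary search among at most $2^h$ elements. ∎

As in [12], the alphabet is handled by a known rank structure. Appendix A verifies its construction bound.

**Lemma 2 (see [1]).** A set of $k=O(n)$ integers in $[0,2\sigma k)$ can be stored in $O(k)$ words so that the number of its elements below a given integer in that range is found in $O(\log\log_w\sigma)$ time. Construction takes $O(k\log k)$ time and $O(k)$ words.

### 2.1 The BWT and its runs

The suffix array $\mathsf{SA}[1..n]$ lists the starting positions of the suffixes of $T$ in lexicographic order. We call its indexes *rows*. Text positions are cyclic, so position $0$ means $n$. The BWT $L$ and the permutations $\mathsf{LF}$ and $\phi^{-1}$ are defined by
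$$L[i]=T[\mathsf{SA}[i]-1],\qquad \mathsf{SA}[\mathsf{LF}(i)]=\mathsf{SA}[i]-1,\qquad \phi^{-1}(\mathsf{SA}[i])=\mathsf{SA}[(i\bmod n)+1].$$
A *run* is a maximal interval on which $L$ is constant. The run-length BWT (RLBWT) lists the character and first row of each of the $r\ge2$ runs.

For $c\in\Sigma$ and $i\in[1,n+1]$, put
$$\mathsf{step}(c,i)=1+\bigl|\{j\in[1,n]:(L[j],j)<(c,i)\}\bigr|.$$
The next lemma is the usual backward search, written for half-open intervals.

**Lemma 3 ([9]).** (i) $\mathsf{LF}(i)=\mathsf{step}(L[i],i)$.

(ii) Suppose that $\#$ does not occur in $P[1..m-1]$. Start from the pair $(1,n+1)$, and apply $\mathsf{step}(c,\cdot)$ to both entries for $c=P[m],\dots,P[1]$. The resulting pair $(b,e)$ satisfies $b\le e$ and $\mathit{Occ}(P)=\{\mathsf{SA}[i]:b\le i<e\}$.

## 3 Computing LF and $\phi^{-1}$ without repeated splitting

### 3.1 Break sets and move queries

Let $f$ be a permutation of $[1,n]$. A set $B\subseteq[1,n]$ is a *break set* for $f$ if $1\in B$ and $f(i)=f(i-1)+1$ for every $i\notin B$. In Sections 3.1 and 3.2, $r=|B|\ge2$, and $f$ is given by the pairs $(p,f(p))$ for $p\in B$. If $p$ is the last break with $p\le i$, then $f(i)=f(p)+i-p$. By Lemma 1, after $O(n)$ preprocessing time we can therefore evaluate $f$ anywhere in $O(h)$ time.

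Suppose that $[1,n]$ is partitioned into intervals, called *blocks* and numbered from left to right. A *move query* [12] receives $i$ and the number of its block. It returns $f(i)$ and the number of the block containing $f(i)$.

### 3.2 A move data structure from weights

Let $d(i)$ be the least $t\in[0,h-1]$ with $f^t(i)\in B$, and let $d(i)=h$ if there is none. Define
$$\omega(i)=2^{-d(i)},\qquad W(i)=\omega(1)+\dots+\omega(i),\qquad W(0)=0.$$
**Mark position $i$ if $\lfloor W(i)\rfloor>\lfloor W(i-1)\rfloor$.** The marks will be the first positions of the blocks.

**Lemma 4.** (i) Every break is marked.

(ii) There are fewer than $3r$ marks.

(iii) If $s$ is the last mark with $s\le i$, then $f(i)=f(s)+i-s$, and $[f(s)+1,f(i)]$ contains at most two marks.

*Proof.* (i) A break has weight $1$.

(ii) Since $f^t$ is a bijection, at most $r$ positions have $d(i)=t$ for each $t<h$. The number of marks is thus at most
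$$W(n)\le r\sum_{t<h}2^{-t}+n2^{-h}<3r.$$

(iii) The interval $[s+1,i]$ has no mark, so $W(i)-W(s)<1$. By (i) it has no break, so $f$ translates $[s,i]$ onto $[f(s),f(i)]$. Every position $j$ satisfies $d(j)\le d(f(j))+1$, that is, $\omega(f(j))\le2\omega(j)$. Summing over $j\in[s+1,i]$ gives
$$W(f(i))-W(f(s))\le2\,\bigl(W(i)-W(s)\bigr)<2.$$
Hence $\lfloor W\rfloor$ increases at most twice on $[f(s)+1,f(i)]$. ∎

For example, take the permutation of $[1,15]$ used in [12], with pairs $(1,10)$, $(2,11)$, $(3,12)$, $(7,1)$, $(14,8)$. Here $r=5$ and $h=2$.

| $i$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 | 15 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $d(i)$ | 0 | 0 | 0 | 2 | 1 | 2 | 0 | 1 | 1 | 2 | 2 | 2 | 1 | 0 | 2 |
| $4W(i)$ | 4 | 8 | 12 | 13 | 15 | 16 | 20 | 22 | 24 | 25 | 26 | 27 | 29 | 33 | 34 |
| mark | • | • | • | | | • | • | | • | | | | • | • | |

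The image of $[7,13]$ contains four breaks, and the marks cut this interval into $[7,8]$, $[9,12]$ and $[13,13]$.

**Lemma 5.** The marks can be listed in increasing order in $O(n)$ time and $O(r)$ words.

*Proof.* Scan $i=1,\dots,n$ while keeping the integer $2^hW(i)<6n$. We only need to supply the values $d(i)$.

Call $i$ *near* if $d(i)<h$. Position $1$ is near, and at most $rh$ positions are near. At a near position $i$, compute $i_t=f^t(i)$ for each $t\in[0,h-1]$, together with the distance $g_t$ from $i_t$ to the next larger element of $B\cup\{n+1\}$. This takes $O(h^2)$ time by Lemma 1, and it determines $d(i)$.

It also determines the next near position. Let $g=\min_t g_t$. By induction on $t$, if $i<i+j\le n$ and $j<g_u$ for all $u<t$, then $f^t(i+j)=i_t+j$. This has two consequences.

- If $0<j<g$, then $f^t(i+j)=i_t+j\notin B$ for all $t<h$. Thus $d(i+j)=h$.
- If $i+g\le n$ and $t$ is the first index with $g_t=g$, then $f^t(i+g)=i_t+g_t$. This value is at most $n$, so it is a break. Thus $i+g$ is near.

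The scan therefore spends $O(h^2)$ time at near positions and $O(1)$ time elsewhere. The total is $O(n+rh^3)=O(n)$. ∎

**Theorem 6.** Given the pairs $(p,f(p))$ for a break set of size $r$, we can build in $O(n)$ time and $O(r)$ words a structure that answers move queries in constant time. It has fewer than $3r$ blocks, and every break starts a block.

*Proof.* Let $s_1<\dots<s_k$ be the marks, and let $s_{k+1}=n+1$. Block $x$ is $[s_x,s_{x+1}-1]$. Store $s_x$, $f(s_x)$, and the number of the block containing $f(s_x)$. Lemmas 5 and 1 provide these values in $O(n+rh)=O(n)$ time.

For $i$ in block $x$, compute $f(i)=f(s_x)+i-s_x$. Then walk right from the block containing $f(s_x)$ to the block containing $f(i)$. By Lemma 4, the walk advances at most twice. ∎

### 3.3 Move data structures for LF and $\phi^{-1}$

Theorem 6 applies to both permutations by the following known fact [11].

**Lemma 7.** The first rows of the runs form a break set for $\mathsf{LF}$. The values of $\mathsf{SA}$ at the last rows of the runs form a break set for $\phi^{-1}$.

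*Proof.* Both sets contain $1$. For the second set, this is because the row with suffix array value $1$ is the one-row run of $\#$.

Suppose that row $i$ does not end a run. Then $L[i]=L[i+1]\ne\#$, and Lemma 3(i) gives $\mathsf{LF}(i+1)=\mathsf{LF}(i)+1$. This proves the first claim. For $v=\mathsf{SA}[i]$, it also gives
$$\phi^{-1}(v-1)=\mathsf{SA}[\mathsf{LF}(i)+1]=\mathsf{SA}[\mathsf{LF}(i+1)]=\mathsf{SA}[i+1]-1=\phi^{-1}(v)-1,$$
which proves the second. ∎

We call the resulting blocks *LF-blocks* and *$\phi$-blocks*. Each LF-block lies within a run.

## 4 A data structure for backward search

Let the LF-blocks start at $s_1<\dots<s_k$, and let $c_x$ be the character of $L$ on block $x$. The *cursor* of row $i$ is the tuple
$$(i,\ x,\ \mathsf{SA}[i],\ y),$$
where $x$ is the LF-block containing $i$ and $y$ is the $\phi$-block containing $\mathsf{SA}[i]$. The extra row $n+1$ has cursor $(n+1,k+1,\bot,\bot)$, and we set $c_{k+1}=0\notin\Sigma$. Carrying a suffix array value through the search is the toehold idea of [13, 11].

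Give each block $x\in[1,k]$ the *key* $(c_x,x)$, and order the blocks by key, as in [1, 3]. For $z\in[0,k]$, let $G[z]$ be the cursor of row
$$1+(\text{total length of the first } z \text{ blocks in key order}).$$
In particular, $G[0]$ and $G[k]$ are the cursors of rows $1$ and $n+1$.

We store the two move structures, the characters $c_x$, the table $G$, and the structure of Lemma 2 on the keys. For the last of these, a pair $(c,x)$ with $x\le k+1$ is encoded as $(c-1)(k+1)+x-1<2\sigma k$. The total space is $O(r)$ words.

**Lemma 8.** Given $c\in\Sigma$ and the cursor $(i,x,v,y)$ of row $i$, we can find the cursor of row $\mathsf{step}(c,i)$ in $O(\log\log_w\sigma)$ time.

*Proof.* *Case $c=c_x$.* The new row is $\mathsf{LF}(i)$, and a move query returns it with its block. Its suffix array value is $v-1$. This value lies in $\phi$-block $y$ unless $v$ starts that block, in which case it lies in the cyclically preceding block.

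*Case $c\ne c_x$.* For every row $j\le n$, lying in LF-block $x'$,
$$(L[j],j)<(c,i)\iff(c_{x'},x')<(c,x).$$
Indeed, if $c_{x'}\ne c$, the first coordinates decide both comparisons. If $c_{x'}=c$, then $x'\ne x$, so $j<i$ exactly when $x'<x$.

The rows counted by $\mathsf{step}(c,i)$ are therefore exactly those in blocks with key below $(c,x)$. Find the number $z$ of such keys by Lemma 2, and return $G[z]$. ∎

## 5 The index

We can now prove the main theorem of [12].

**Theorem 9 (Nishimoto and Tabei).** There is an index of $O(r)$ words that answers count queries in $O(m\log\log_w\sigma)$ time and locate queries in $O(m\log\log_w\sigma+occ)$ time. It can be built from the RLBWT in $O(n+r\log r)$ time and $O(r)$ words of working space.

*Proof.* The index is the structure of Section 4.

*Queries.* If $\#$ occurs in $P[1..m-1]$, there are no occurrences. Otherwise, start from $G[0]$ and $G[k]$, and run the search of Lemma 3(ii) using Lemma 8. This yields the cursors of $b$ and $e$ in $O(m\log\log_w\sigma)$ time, and the count is $e-b$.

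If $b<e$, the cursor of $b$ contains $\mathsf{SA}[b]$ and its $\phi$-block. The remaining occurrences $\mathsf{SA}[b+1],\dots,\mathsf{SA}[e-1]$ follow from $e-b-1$ move queries for $\phi^{-1}$.

*Construction.* All sorting and searching in steps 1–4 uses Lemma 1.

1. Sort the runs by character and then by first row. By Lemma 3(i), prefix sums of their lengths give $\mathsf{LF}$ at the first row of every run. Build the move structure for $\mathsf{LF}$, and label each block with the character of its run.
2. Start at row $1$ and follow $\mathsf{LF}$ by move queries. This visits all rows, with suffix array values $n,n-1,\dots,1$. Record the values at the first and last row of every LF-block.
3. The recorded values include $\mathsf{SA}[i]$ and $\mathsf{SA}[(i\bmod n)+1]$ for every row $i$ that ends a run. By Lemma 7, these pairs describe $\phi^{-1}$. Build its move structure.
4. Sort the keys. If block $x$ is the $(z+1)$-th in key order, then the row of $G[z]$ is $\mathsf{LF}(s_x)$ by Lemma 3(i). That row and its block are stored in the move structure. Its suffix array value is $\mathsf{SA}[s_x]-1$, and one search finds the $\phi$-block of this value. Set $G[k]$ to the cursor of row $n+1$.
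5. Build the structure of Lemma 2.

Steps 1–4 take $O(n)$ time, and step 5 takes $O(r\log r)$ time. Every step uses $O(r)$ words. ∎

## 6 Applications

The other queries of [12] follow by the reductions given there. Because Theorem 6 takes $O(n)$ time for every $r$, the separate structure used in [12] for $r\ge n/\log n$ is unnecessary.

**Theorem 10 (extraction and decompression).** Given the RLBWT and positions $i_1<\dots<i_b$, we can build in $O(n)$ time and $O(r+b)$ words a structure that, given $j$, reads $T$ from position $i_j$ onward in constant time per character. In particular, $T$ can be output from left to right in $O(n)$ time and $O(r)$ words.

*Proof.* The images of the runs under $\mathsf{LF}$ are intervals that partition $[1,n]$, and $\mathsf{FL}=\mathsf{LF}^{-1}$ translates each of them. Swapping the pairs computed in step 1 therefore describes $\mathsf{FL}$ with $r$ breaks. Apply Theorem 6. The character $T[\mathsf{SA}[i]]=L[\mathsf{FL}(i)]$ is constant on each resulting block, so store it with the block.

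Row $\mathsf{FL}^t(1)$ has suffix array value $t$ for $t\in[1,n]$. One walk of $n$ move queries thus finds the row and block for every $i_j$. To extract, resume the walk there and output the block characters. Decompression is the case $b=1$, $i_1=1$. ∎

**Theorem 11 (prefix search).** Let $D$ be a set of strings, all occurring in a string whose BWT has $r'$ runs. In $O(r'+|D|)$ words, the $occ'$ members of $D$ with prefix $P$ can be counted in $O(m)$ time and listed in $O(m+occ')$ time.

*Proof.* Store the compact trie of $D$, with a constant-time dictionary [14] of children at each node. Represent each of its $O(|D|)$ edge labels by a length and a position stored by Theorem 10. Each node also stores its range in the sorted list of members of $D$. Descending along $P$ extracts at most $m$ characters and either fails or reaches the required range. ∎

## 7 Conclusion

Balancing needs only a weight function that equals $1$ on the breaks, has total $O(r)$, and grows by at most a constant factor under the permutation. Exponential decay in the number of steps to a break has all three properties. This removes the splitting process, its stopping argument, and its dynamic data structures from the proof of the theorem.

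Our scan takes $O(n)$ time. We do not know whether the same marks can be computed in $O(r)$ time, which would match the splitting algorithm of [6].

## Appendix A: Proof of Lemma 2

This is the standard binary search on trie levels [8, 15], with word-sized fan-out as in [1]. It uses two published facts.

- A static dictionary on $O(k)$ keys with constant lookup time can be built deterministically in $O(k\log k)$ time and $O(k)$ words [14]. The index of [12] uses the same dictionary.
- The highest set bit of a word can be found in constant time [10].

Let $\beta\ge2$ be the largest power of two not exceeding $w$, and let $H=\lceil\log_\beta 2\sigma\rceil$. Sort the set, and call every $H$-th element a *sample*. It suffices to count the samples below the query $q$, because a binary search among at most $H$ elements then finishes the query. If $k<H$, that binary search is all we need, so assume $k\ge H$.

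For $t\in[0,H]$, a *cell of level $t$* is an interval $[a\beta^t,(a+1)\beta^t)$ with integer $a\ge0$. Store in a dictionary the first $k$ cells of level $H$, which cover the universe, and every lower cell that contains a sample. There are at most $k+H\lfloor k/H\rfloor\le2k$ stored cells.

With each cell, keep the number of samples below each of its two endpoints and a $\beta$-bit mask of its stored children. One scan of the samples per level computes these data in $O(k)$ total time. Sorting and building the dictionary take $O(k\log k)$ time.

The parent of a stored cell below level $H$ is also stored. A binary search on the levels therefore finds the lowest stored cell $C$ containing $q$. If $C$ has children, the child containing $q$ has no sample. Use the mask to find the nearest stored child to the left of $q$. If there is one, return the count at its right endpoint. Otherwise, return the count at the left endpoint of $C$.

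The query time is $O(1+\log H)=O(\log\log_w\sigma)$. ∎
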